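\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Morse theory at infinity without compactness:\\ the Amann--Zehnder theorem at resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Morse inequalities for asymptotically linear Dirichlet problems $-\Delta u=f(x,u)$ with no compactness or nonresonance condition at infinity. In particular, for autonomous equations which are nondegenerate at zero, the Amann--Zehnder theorem remains true at every eigenvalue and at every point of the Fu\v c\'\i k spectrum. For nonautonomous equations we need the $x$-gradient of the oscillating part of $f$ to be $o(|u|)$. This is sharp: we construct a smooth, globally Lipschitz in $u$, resonant problem for which this gradient is $O(|u|)$, an eigenvalue is crossed, and there is no nontrivial solution.
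\end{abstract}

\section{Introduction and main results}\label{sec:1}

Let $\Omega\subset\R^n$ be a bounded domain with $C^2$ boundary, and let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$. Amann and Zehnder \cite{AZ} studied the problem
\begin{equation}\label{e:1.1}
-\Delta u=f(x,u)\ \hbox{ in }\Omega,\qquad u|_{\partial\Omega}=0,
\end{equation}
with $f(x,0)=0$ and $f_t$ bounded. They found a nontrivial solution whenever an eigenvalue lies between the slope $a_0$ of $f$ at zero and its slope $a$ at infinity, \emph{provided that $a$ is not an eigenvalue}. If $a$ is an eigenvalue the Palais--Smale condition may fail at any level. The critical groups and the splitting lemma at infinity of Bartsch and Li \cite{BaLi} were designed for this resonant case, and were developed further by Hirano, Li and Wang \cite{HiLiWa}, Chen and Li \cite{ChenLi} and Lu \cite{Lu}. As far as we know, every existence theorem obtained so far at resonance pays with an extra hypothesis. It is a sign, decay, growth or periodicity condition on $f(x,t)-at$ or on its primitive, or a restriction on the position of $f_t$ or $f/t$ relative to the spectrum. We address the question behind these results: \emph{is any such hypothesis needed?} The answer is no for autonomous equations and yes in general, and we find the dividing line.

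Write $H=H^1_0(\Omega)$, $\|u\|=\|\nabla u\|_2$, where $\|\cdot\|_p$ is the $L^p$ norm. We use the following conditions.
\begin{enumerate}
\item[$({\rm f_1})$] $f=g+q$ with $g,q\in C^1(\overline\Omega\times\R)$, and there are numbers $a_+,a_-$ such that, uniformly in $x$,
$$
\lim_{t\to\pm\infty}g_t(x,t)=a_\pm,\qquad \lim_{|t|\to\infty}\frac{|q(x,t)|+|\nabla_xq(x,t)|}{|t|}=0 .
$$
\item[$({\rm f_2^+})$] $f_t$ is bounded from below.
\item[$({\rm f_2^-})$] $f_t$ is bounded from above.
\end{enumerate}
For an autonomous $f\in C^1(\R)$ the condition $({\rm f_1})$ says only that $f(t)/t\to a_\pm$ as $t\to\pm\infty$. Nothing is assumed about the position of $(a_+,a_-)$ relative to the eigenvalues or to the Fu\v c\'\i k spectrum. Set
$$
\mu^-=\#\{j\,|\,\lambda_j<\min(a_+,a_-)\},\qquad \mu^+=\#\{j\,|\,\lambda_j\le\max(a_+,a_-)\}.
$$
If $a_+=a_-$, then $\mu^-$ is the Morse index at infinity and $\mu^+-\mu^-$ is the nullity at infinity. The solutions of (\ref{e:1.1}) are the critical points of the $C^1$ functional
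$$
J(u)=\frac12\|u\|^2-\int_\Omega\int_0^{u(x)}f(x,t)\,dt\,dx .
$$
If there are finitely many of them, let $M_j=\sum_u\dim C_j(J,u;\F)$ be the sum of the ranks of their $j$-th critical groups over a field $\F$.

\begin{theorem}\label{th:1.1}
Suppose that $({\rm f_1})$ holds and that (\ref{e:1.1}) has finitely many solutions.
\begin{enumerate}
\item[{\rm (a)}] If $({\rm f_2^+})$ holds, then
\begin{equation}\label{e:1.2}
M_j-M_{j-1}+\cdots+(-1)^jM_0\ge0\quad\hbox{for all }0\le j\le\mu^- .
\end{equation}
\item[{\rm (b)}] If $({\rm f_2^-})$ holds, then
\begin{equation}\label{e:1.3}
M_j-M_{j+1}+M_{j+2}-\cdots\ge0\quad\hbox{for all } j\ge\mu^+ .
\end{equation}
\end{enumerate}
\end{theorem}

These are the Morse inequalities one would get if $J$ satisfied the Palais--Smale condition and $C_j(J,\infty)$ vanished for $j\notin[\mu^-,\mu^+]$.

\begin{corollary}\label{cor:1.2}
Let $({\rm f_1})$ hold, let $f(x,0)=0$, and suppose that $f_t(x,0)=a_0$ is not an eigenvalue. Then (\ref{e:1.1}) has a nontrivial solution if, for some eigenvalue $\lambda$,
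\begin{enumerate}
\item[{\rm (a)}] $a_0<\lambda<\min(a_+,a_-)$ and $({\rm f_2^+})$ holds, or
\item[{\rm (b)}] $\max(a_+,a_-)<\lambda<a_0$ and $({\rm f_2^-})$ holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Otherwise $M_j=\delta_{jm}$, where $m=\#\{j\,|\,\lambda_j<a_0\}$. In case (a) we have $m<\mu^-$, and (\ref{e:1.2}) fails for $j=m+1$. In case (b) we have $m>\mu^+$, and (\ref{e:1.3}) fails for $j=m-1$.
\end{proof}

Resonance at zero is treated in Section~\ref{sec:4}. In case (a) even the one-sided bound on $f_t$ can be removed, unless the eigenfunctions have a very special shape.

\begin{theorem}\label{th:1.3}
Suppose that $a_+=a_-=a$, and that no eigenfunction with eigenvalue $a$ has a gradient which vanishes on a piece of hypersurface in $\Omega$. Then Theorem~\ref{th:1.1}(a) and Corollary~\ref{cor:1.2}(a) hold without $({\rm f_2^+})$.
\end{theorem}

One might expect the condition on $\nabla_xq$ in $({\rm f_1})$ to be technical. Our second main result shows that it is not. Without it the Amann--Zehnder theorem is false at resonance, in both directions.

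\begin{theorem}\label{th:1.4}
There exist an annulus $\Omega\subset\R^2$, a simple eigenvalue $a$, a number $a_0>a$ which is not an eigenvalue, and $f\in C^\infty(\overline\Omega\times\R)$ such that
\begin{enumerate}
\item[{\rm (i)}] an eigenvalue lies strictly between $a$ and $a_0$;
\item[{\rm (ii)}] $f(x,t)=a_0t$ for small $|t|$;
\item[{\rm (iii)}] $f(x,t)-at$ and $f_t(x,t)$ are bounded, and $|\nabla_xf(x,t)|\le C(1+|t|)$;
\item[{\rm (iv)}] $u=0$ is the only solution of (\ref{e:1.1}).
\end{enumerate}
The same statement holds with $a_0<a$ in place of $a_0>a$.
\end{theorem}

\begin{remark}\label{rm:1.5}
By (iii), $\nabla_xq=o(|t|)$ cannot be weakened to $\nabla_xq=O(|t|)$ in Theorem~\ref{th:1.1} or in Corollary~\ref{cor:1.2}. We do not know whether $({\rm f_2^\pm})$ can be removed in the cases not covered by Theorem~\ref{th:1.3}, nor whether examples like that of Theorem~\ref{th:1.4} exist on every domain.
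\end{remark}

The positive results rest on two observations. Although $q_t$ need not tend to zero, it averages to zero along large solutions, because these cross their level sets transversally almost everywhere. And a steep penalization on a large sphere restores compactness at the cost of critical points whose Morse indices are one unit better than expected. In the example, a screw symmetry makes the averaging fail along whole curves of solutions, and a slow drift then removes all these solutions except one.

The proofs are in Section~\ref{sec:2}. In Section~\ref{sec:3} we compare the results with earlier ones and name the ideas we have borrowed. Section~\ref{sec:4} removes two of the three conditions at infinity from \cite[Theorem~5.2]{BaLi} and weakens the third.

\section{Proofs of the main theorems}\label{sec:2}

\subsection{Proofs of Theorems~\ref{th:1.1} and~\ref{th:1.3}}\label{sec:2.1}

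Fix $p=n+1$. Then $W^{2,p}(\Omega)$ embeds compactly in $C^1(\overline\Omega)$, and $\int_\Omega|\omega|z^2\le C\|\omega\|_p\|z\|^2$ for $\omega\in L^p(\Omega)$, $z\in H$. If $|\tilde f(x,t)|\le C_0(1+|t|)$ and $|\gamma|\le\Gamma$, the usual bootstrap gives
\begin{equation}\label{e:2.1}
\|u\|_{W^{2,p}}\le C(\Omega,C_0,\Gamma)(1+\|u\|_2)
\end{equation}
for every $u\in H$ with $-\Delta u=\tilde f(x,u)+\gamma u$.

For the reader's convenience we state the form of the Morse relations which we need. It follows from the computation of the critical groups at infinity in the nonresonant case \cite{Ch} and from the perturbation theorem of Marino and Prodi \cite{MaPr}, applied near $\mathcal K_1$. We write $m(u)$ and $\nu(u)$ for the Morse index and the nullity.

\begin{theorem}\label{th:2.1}
Let $I\in C^2(H,\R)$ and $\nabla I(u)=u-c(-\Delta)^{-1}u+N(u)$, where $c$ is not an eigenvalue, $N$ is compact and $N(u)=o(\|u\|)$ as $\|u\|\to\infty$. Then the critical set of $I$ is compact. Suppose it is the disjoint union of a finite set $\mathcal K_0$ and a compact set $\mathcal K_1$. Then there are integers $N_j,Q_j\ge0$, almost all zero, such that
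\begin{equation}\label{e:2.2}
\sum_j\Bigl(N_j+\sum_{u\in\mathcal K_0}\dim C_j(I,u)\Bigr)X^j=X^{m_c}+(1+X)\sum_jQ_jX^j,
\end{equation}
where $m_c=\#\{j\,|\,\lambda_j<c\}$. Moreover $N_j=0$ unless $m(u)\le j\le m(u)+\nu(u)$ for some $u\in\mathcal K_1$.
\end{theorem}

The first lemma is the averaging. It uses no bound on $\partial_tq_k$.

\begin{lemma}\label{lem:2.2}
Let $q_k\in C^1(\overline\Omega\times\R)$, and suppose that for each $\epsilon>0$ there is $C_\epsilon$ with $|q_k|+|\nabla_xq_k|\le\epsilon|t|+C_\epsilon$ for all $k$. Let $u_k=t_kv_k$, where $t_k\to\infty$, $\{v_k\}$ is bounded in $W^{2,p}$ and $v_k\to v$ in $C^1(\overline\Omega)$. Then for every $\zeta\in C_c^\infty(\{x\in\Omega\,|\,\nabla v\ne0\})$,
$$
\sup_{\|z\|\le1}\Bigl|\int_\Omega\zeta\,\partial_tq_k(x,u_k)\,z^2\Bigr|\to0 .
$$
\end{lemma}

\begin{proof}
For large $k$ the fields $Y_k=\nabla v_k/|\nabla v_k|^2$ are defined and bounded in $W^{1,p}$ on a neighborhood of ${\rm supp}\,\zeta$. By the chain rule,
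$$
\partial_tq_k(x,u_k)=t_k^{-1}\,Y_k\cdot\bigl(\nabla[q_k(x,u_k)]-(\nabla_xq_k)(x,u_k)\bigr)
$$
there. Hence the integral equals
$$
-\int_\Omega\frac{q_k(x,u_k)}{t_k}\,{\rm div}(\zeta z^2Y_k)-\int_\Omega\zeta z^2\,Y_k\cdot\frac{(\nabla_xq_k)(x,u_k)}{t_k}.
$$
Both quotients tend to zero uniformly, and $\|\zeta z^2Y_k\|_{W^{1,1}}\le C\|z\|^2$.
\end{proof}

We prove the two parts of Theorem~\ref{th:1.1} together, taking $\sigma=1$ in case (a) and $\sigma=-1$ in case (b). Thus $\sigma f_t$ is bounded from below. For a nonzero solution $u\in H$ of
\begin{equation}\label{e:2.3}
-\Delta u=f(x,u)+\sigma\gamma u
\end{equation}
define a quadratic form on $H$ by
$$
B_u(z)=\|z\|^2-\int_\Omega\bigl(f_t(x,u)+\sigma\gamma\bigr)z^2-\frac{\sigma}{\|u\|_2^2}\Bigl(\int_\Omega uz\Bigr)^2 .
$$

\begin{lemma}\label{lem:2.3}
For each $\Gamma>0$ there is $R_0>0$ with the following property. Let $u$ solve (\ref{e:2.3}) with $0\le\gamma\le\Gamma$ and $\|u\|_2\ge R_0$.
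\begin{enumerate}
\item[{\rm (a)}] If $\sigma=1$, then $B_u$ is negative definite on a subspace of dimension $\mu^-+1$.
\item[{\rm (b)}] If $\sigma=-1$, then every subspace on which $B_u\le0$ has dimension less than $\mu^+$. (If $\mu^+=0$ this means that there is no such $u$.)
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the conclusion fails for $(u_k,\gamma_k)$ with $t_k=\|u_k\|_2\to\infty$. By (\ref{e:2.1}) the functions $v_k=u_k/t_k$ are bounded in $W^{2,p}$. We may assume that $v_k\to v$ in $C^1(\overline\Omega)$ and $\gamma_k\to\gamma$. Then $\|v\|_2=1$ and
$$
-\Delta v=(V+\sigma\gamma)v,\qquad V=a_+1_{\{v>0\}}+a_-1_{\{v\le0\}} .
$$
A nonzero solution of a linear equation with bounded potential is different from zero a.e.\ \cite{FiGo}. On each component of $\{v\ne0\}$ the function $v$ is analytic and nonconstant. So $v\neq0$ and $\nabla v\ne0$ a.e. Put
$$
A(z)=\|z\|^2-\int_\Omega(V+\sigma\gamma)z^2,\qquad B(z)=A(z)-\sigma\Bigl(\int_\Omega vz\Bigr)^2,
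$$
and note that $v$ lies in the kernel of $A$.

{\bf Step 1.} {\it We have $\sigma(B_{u_k}-B)(z)\le o(1)\|z\|^2$, uniformly in $z$.} By dominated convergence $g_t(x,u_k)\to V$ in $L^p$. So only the term $-\sigma\int q_t(x,u_k)z^2$ has to be estimated. Since $g_t$ is bounded, $-\sigma q_t\le C$ for some $C>0$. For $\zeta$ as in Lemma~\ref{lem:2.2} with $0\le\zeta\le1$ we get
$$
-\sigma\int_\Omega q_t(x,u_k)z^2\le\bigl(o(1)+C'\|1-\zeta\|_p\bigr)\|z\|^2 .
$$
Since $\nabla v\ne0$ a.e., $\|1-\zeta\|_p$ can be made arbitrarily small.

{\bf Step 2.} {\it The case $\sigma=1$.} Let $E$ be spanned by the first $\mu^-$ eigenfunctions. As $V+\gamma\ge\min(a_+,a_-)$, the form $A$ is negative definite on $E$, and so $v\notin E$. For $z=e+sv\in E\oplus\R v$ we have $B(z)=A(e)-(\int vz)^2$, which is negative unless $z=0$. By Step 1, $B_{u_k}$ is negative definite on $E\oplus\R v$ for large $k$, a contradiction.

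{\bf Step 3.} {\it The case $\sigma=-1$.} Each $B_{u_k}$ is $\le0$ on a subspace of dimension $\mu^+$. The form $B$ is a compact perturbation of $\|\cdot\|^2$. So Step 1 and the minimax principle show that $B\le0$ on a subspace $Z$ of dimension $\mu^+$. Since $B(v)=1$ we have $v\notin Z$. Since $A\le B$ and $v$ is in the kernel of $A$, we have $A\le0$ on $Z\oplus\R v$. But $V-\gamma\le\max(a_+,a_-)$, so $A$ is positive definite on a subspace of codimension $\mu^+$. This is a contradiction.
\end{proof}

\noindent{\bf Completion of the proof of Theorem~\ref{th:1.1}.}
Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$. For $T\ge1$ put $f^T(x,t)=\chi(t/T)f(x,t)$. There is $C_0>0$, independent of $T$, such that
$$
|f|,\,|f^T|\le C_0(1+|t|),\qquad \sigma\,\partial_tf^T\ge-C_0 .
$$
We make the following choices in order.
\begin{enumerate}
\item[1.] $\Gamma\ge C_0+\lambda_{\mu^-+1}+2$, such that $\Gamma$ is not an eigenvalue.
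\item[2.] $R>\max(1,R_0,C_0|\Omega|^{1/2})$, such that $\|u\|_2<R$ for all solutions of (\ref{e:1.1}).
\item[3.] $\gamma_0\in(0,1)$, such that (\ref{e:2.3}) has no solution with $0\le\gamma\le\gamma_0$ and $R\le\|u\|_2\le2R$. It exists by (\ref{e:2.1}) and the choice of $R$.
\item[4.] $T$ larger than the bound for $\|u\|_\infty$ which (\ref{e:2.1}) gives when $\|u\|_2\le2R$.
\item[5.] A nondecreasing $C^1$ function $\gamma(s)$, equal to $0$ for $s\le R^2$ and to $\Gamma$ for $s\ge4R^2$, with $\gamma'(s)\ge1$ whenever $\gamma_0\le\gamma(s)\le\Gamma-1$.
\end{enumerate}
Let $J^T$ be the functional of $f^T$, and define
\begin{equation}\label{e:2.4}
I(u)=J^T(u)-\frac\sigma2\int_0^{\|u\|_2^2}\gamma(s)\,ds .
\end{equation}
It is $C^2$ and satisfies the hypotheses of Theorem~\ref{th:2.1} with $c=\sigma\Gamma$. Its critical points solve $-\Delta u=f^T(x,u)+\sigma\gamma u$ with $\gamma=\gamma(\|u\|_2^2)$. Writing $\gamma'=\gamma'(\|u\|_2^2)$, we have
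\begin{equation}\label{e:2.5}
I''(u)(z,z)=\|z\|^2-\int_\Omega\bigl(\partial_tf^T(x,u)+\sigma\gamma\bigr)z^2-2\sigma\gamma'\Bigl(\int_\Omega uz\Bigr)^2 .
\end{equation}

By choice 4, the set $\mathcal K_0$ of critical points with $\|u\|_2\le R$ is the solution set of (\ref{e:1.1}). For the same reason each $u\in\mathcal K_0$ is the only critical point of $J+\tau(J^T-J)$, $0\le\tau\le1$, in a fixed small ball around $u$. These functionals satisfy the Palais--Smale condition on that ball. By the homotopy invariance of critical groups \cite{Ch}, $C_*(I,u)\cong C_*(J,u)$.

The remaining critical points form a compact set $\mathcal K_1$. Let $u\in\mathcal K_1$, so that $\|u\|_2>R$.

Suppose first that $\gamma\ge\Gamma-1$. If $\sigma=1$, then $\partial_tf^T+\gamma>\lambda_{\mu^-+1}$, so $m(u)\ge\mu^-+1$. If $\sigma=-1$, testing the equation with $u$ gives $(C_0+1)\|u\|_2^2\le C_0\int(1+|u|)|u|$. Then $\|u\|_2\le C_0|\Omega|^{1/2}<R$, so this case does not occur.

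Suppose next that $\gamma<\Gamma-1$. Then $\|u\|_2<2R$, so $\|u\|_\infty<T$ and $u$ solves (\ref{e:2.3}). Hence $\gamma>\gamma_0$ and $2\gamma'\ge2>\|u\|_2^{-2}$. By (\ref{e:2.5}), $\sigma I''(u)\le\sigma B_u$, and Lemma~\ref{lem:2.3} applies.

Thus for every $u\in\mathcal K_1$,
$$
m(u)>\mu^-\ \hbox{ if }\sigma=1,\qquad m(u)+\nu(u)<\mu^+\ \hbox{ if }\sigma=-1 .
$$
If $\sigma=1$, then $N_i=0$ for $i\le\mu^-$ and $m_c>\mu^-$. By (\ref{e:2.2}) the sum in (\ref{e:1.2}) equals $Q_j\ge0$. If $\sigma=-1$, then $N_i=0$ for $i\ge\mu^+$ and $m_c=0$. The sum in (\ref{e:1.3}) equals $Q_{j-1}\ge0$ if $j\ge1$, and equals $1$ if $j=0$. \hfill$\Box$\vspace{2mm}

\noindent{\bf Proof of Theorem~\ref{th:1.3}.}
Take $\sigma=1$, and choose $\Gamma>0$ such that $(a,a+\Gamma]$ contains no eigenvalue. This time put $f^T=g+\chi(t/T)q$. Again $|f|,|f^T|\le C_0(1+|t|)$ uniformly in $T\ge1$, and each $\partial_tf^T$ is bounded.

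\begin{claim}\label{cl:2.4}
There is $R_0$, independent of $T\ge1$, with the following property. If $u\in H$ solves $-\Delta u=f^T(x,u)+\gamma u$ with $0\le\gamma\le\Gamma$ and $\|u\|_2\ge R_0$, then $\gamma<\Gamma/2$, and the form $B_u$ built from $f^T$ is negative definite on a subspace of dimension $\mu^-+1$.
\end{claim}

Suppose this fails along $(u_k,\gamma_k,T_k)$ with $\|u_k\|_2\to\infty$. The functions $q_k=\chi(t/T_k)q$ satisfy the hypothesis of Lemma~\ref{lem:2.2}. As in Lemma~\ref{lem:2.3}, a subsequence of $u_k/\|u_k\|_2$ converges to an eigenfunction $v$ with eigenvalue $a+\lim\gamma_k$. Hence $\gamma_k\to0$. By Step 2 of that lemma, $B$ is negative definite on a subspace $Z$ of dimension $\mu^-+1$.

The set $\{\nabla v=0\}$ is real analytic in $\Omega$. By hypothesis it is a countable union of submanifolds of codimension at least two, so it has capacity zero. Therefore $C_c^\infty(\{\nabla v\ne0\})$ is dense in $H$, and we may choose $Z$ inside this space. Lemma~\ref{lem:2.2}, with $\zeta=1$ on the supports of the elements of $Z$, gives $B_{u_k}\to B$ on $Z$. This contradiction proves the claim.

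Now choose $R$, $\gamma_0<\Gamma/2$, $T$ and $\gamma(s)$ as in 2--5 above, with $\gamma'\ge1$ whenever $\gamma_0\le\gamma\le\Gamma/2$. The functional (\ref{e:2.4}) satisfies the hypotheses of Theorem~\ref{th:2.1} with $c=a+\Gamma$, and $m_c\ge\mu^-$. By Claim~\ref{cl:2.4} every $u\in\mathcal K_1$ has $\gamma<\Gamma/2$. As before, it follows that $u$ solves (\ref{e:2.3}), that $\gamma>\gamma_0$, and that $m(u)>\mu^-$. So the sum in (\ref{e:1.2}) equals $Q_j+\delta_{jm_c}\ge0$. The proof of Corollary~\ref{cor:1.2}(a) is unchanged. \hfill$\Box$

\subsection{The proof of Theorem~\ref{th:1.4}}\label{sec:2.2}

\subsubsection{The annulus}

Let $\Omega=\{\varrho<|x|<\varrho+1\}$ with $\varrho\ge1$. We use the coordinates $y=|x|-\varrho\in(0,1)$ and the polar angle $\theta$.

\begin{lemma}\label{lem:2.5}
Let a sign be given. There are an integer $l\ge1$, numbers $\varrho_*>1$ and $d>0$, and radii $\varrho$ arbitrarily close to $\varrho_*$ with the following properties.
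\begin{enumerate}
\item[{\rm (a)}] The second radial eigenvalue $a$ is simple. We denote its eigenfunction by $\varphi(y)$.
\item[{\rm (b)}] There is a double eigenvalue $a+\varepsilon$ with eigenfunctions $\psi(y)\cos l\theta$ and $\psi(y)\sin l\theta$, where $\psi>0$. The number $\varepsilon\ne0$ has the given sign, and $\varepsilon\to0$ as $\varrho\to\varrho_*$.
\item[{\rm (c)}] All other eigenvalues have distance at least $d$ from $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By separation of variables, the spectrum consists of the Dirichlet eigenvalues $\lambda_{l,i}(\varrho)$, $l\ge0$, $i\ge1$, of the operators $-\partial_y^2+(l^2-\frac14)(\varrho+y)^{-2}$ on $(0,1)$, counted twice if $l\ge1$. They are continuous in $\varrho$ and strictly increasing in $l$ and in $i$, and $\lambda_{l,i}\to i^2\pi^2$ as $\varrho\to\infty$.

Fix $l$ with $\lambda_{l,1}(1)>\lambda_{0,2}(1)$. Then $\varepsilon(\varrho)=\lambda_{l,1}-\lambda_{0,2}$ is positive at $\varrho=1$ and negative for large $\varrho$. Let $\varrho_*$ be its first or its last zero, according to the given sign. By monotonicity, $\lambda_{0,2}$ and $\lambda_{l,1}$ are the only ones among the $\lambda_{l',i}(\varrho_*)$ which equal $\lambda_{0,2}(\varrho_*)$. The lemma follows by continuity.
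\end{proof}

Let $\mu$ be the number of eigenvalues $\le a-d$, and let $L=-\Delta-a$. The function $\varphi$ has exactly three zeros in $[0,1]$, including the end points, and they are simple. Fix $y_0\in(0,1)$ at which $\varphi\ne0$ for $\varrho=\varrho_*$, and normalize $\varphi(y_0)=\psi(y_0)=1$. For $w\in\C$ put
$$
\Psi_w=\psi\,{\rm Re}(we^{il\theta}),\qquad \|\Psi_w\|_2^2=c|w|^2 .
$$
The objects $\varphi$, $\psi$ and $c>0$ depend continuously on $\varrho$. Let $N=\R\varphi\oplus\{\Psi_w\,|\,w\in\C\}$, and let $\Pi$ be the $L^2$ projection onto $N^\perp$. By (c), $L^{-1}\Pi:L^\infty(\Omega)\to C(\overline\Omega)$ is bounded uniformly for $\varrho$ near $\varrho_*$.

\subsubsection{A functional with a weakly broken screw symmetry}

Let $b_0\ge0$ be smooth, supported near $y_0$ where $\varphi>0$, with $\int_0^1b_0=1$. Put $b(x)=b_0(y)/(2\pi|x|)$, so that $\int_\Omega b=1$. Define
$$
\alpha(r)=c_0\int_0^r(1+\rho^2)^{-3/4}d\rho,
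$$
where $c_0$ is chosen so that $\alpha(\pm\infty)=\pm1$. Note that $|\alpha''|\le\alpha'$. Given parameters $\kappa>0$, $\eta\in(0,1)$, $h_*,\delta\in[-1,1]$ and $r\in[-\infty,\infty]$, set
$$
W(s,\theta;r)=\kappa\cos(s+l\theta)+\delta\Bigl[\alpha(r+\delta s)\bigl(\cos(s+l\theta)-h_*\bigr)-\frac\eta2\,\alpha(r+\delta s)^2\Bigr],
$$
$$
I_r(u)=\frac12\int_\Omega(|\nabla u|^2-au^2)+\varepsilon\int_\Omega b\,W(u/\varphi,\theta;r).
$$
Each derivative of $W$ in $s$ is bounded by a constant depending only on $\kappa$. We are interested in $I_0$, whose critical points solve (\ref{e:1.1}) with the smooth nonlinearity
$$
\tilde f(x,t)=at-\varepsilon\,\frac b\varphi\,W_s(t/\varphi,\theta;0).
$$
The screw motions $(S_\tau u)(y,\theta)=u(y,\theta+\tau/l)+\tau\varphi(y)$ preserve the quadratic part of $I_0$. A change of the variable $\theta$ gives
\begin{equation}\label{e:2.6}
I_0(S_\tau u)=I_{\delta\tau}(u).
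\end{equation}
Moreover, with $s=u/\varphi$,
\begin{equation}\label{e:2.7}
\partial_rI_r(u)=\varepsilon\delta\int_\Omega b\,\alpha'(r+\delta s)\bigl[\cos(s+l\theta)-h_*-\eta\,\alpha(r+\delta s)\bigr].
\end{equation}

Once $b_0$ and $\kappa$ are fixed and $\varrho$ is close to $\varrho_*$, the equation
$$
v=-\varepsilon L^{-1}\Pi\Bigl[\frac b\varphi\,W_s\bigl((\Psi_w+v)/\varphi,\theta;r\bigr)\Bigr]
$$
is a contraction in $C(\overline\Omega)$. Its solution $v=v(r,w,\delta)\in N^\perp$ is smooth in $(r,w,\delta)$ for finite $r$. It is independent of $r$, $h_*$ and $\eta$ when $\delta=0$. Uniformly in all the variables,
\begin{equation}\label{e:2.8}
\|v\|_\infty+\|\partial_wv\|_\infty\le C|\varepsilon|,\qquad \|v(r,w,\delta)-v(0,w,0)\|_\infty\le C|\delta| .
\end{equation}
Put $z=z(r,w,\delta)=\Psi_w+v$ and $E(r,w,\delta)=\varepsilon^{-1}I_r(z)$. Since $z$ is critical in the directions of $N^\perp$, we have $\partial_rE=\varepsilon^{-1}(\partial_rI_r)(z)$ and
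\begin{equation}\label{e:2.9}
\partial_wE\cdot\dot w=c\,{\rm Re}(\bar w\dot w)+\int_\Omega\frac b\varphi\,W_s(z/\varphi,\theta;r)\,\Psi_{\dot w}.
\end{equation}

For $\delta>0$ the map $(r,w)\mapsto S_{r/\delta}\Psi_w$ is a diffeomorphism of $\R\times\C$ onto $N$. By (\ref{e:2.6}), $\varepsilon E(\cdot,\cdot,\delta)$ is the Lyapunov--Schmidt reduction of $I_0$ to $N$ in these coordinates. For small $|\varepsilon|$ the Hessian of $I_0$ on $N^\perp$ is nondegenerate of index $\mu$. So the critical points of $I_0$ correspond to those of $\varepsilon E$, with the same nullity and with Morse index larger by $\mu$.

Finally define
$$
\mathcal H(u)=\int_\Omega b\cos(u/\varphi+l\theta),\qquad \Phi(w)=E(0,w,0),\qquad h(w)=\mathcal H(z(0,w,0)).
$$

\begin{lemma}\label{lem:2.6}
One can choose $b_0$, $\eta$, $\kappa$ and closed discs $D\subset D'\subset\C$ so that the following hold for $\varrho$ close enough to $\varrho_*$.
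\begin{enumerate}
\item[{\rm (a)}] For all $r,\delta,h_*$, every zero of $\partial_wE(r,\cdot,\delta)$ lies in $D'$.
\item[{\rm (b)}] $\Phi''$ is negative definite on $D$, and $\Phi$ has a critical point $w_*$ in the interior of $D$.
\item[{\rm (c)}] $h\le h(w_*)-2\eta$ on $D'\setminus D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_0(w)=\mathcal H(\Psi_w)$ and $c_*=c$, both taken at $\varrho=\varrho_*$. Integration in $\theta$ gives
$$
h_0(w)=\sin(\arg w)\int_0^1b_0\,J_1(|w|\psi/\varphi)\,dy,
$$
where $J_1$ is the Bessel function. It tends to zero at infinity, and its first positive critical point is $\rho_1\approx1.84$. By Bessel's equation $J_1''(\rho_1)<0$, and $J_1^2+\rho^2J_1'^2/(\rho^2-1)$ is strictly decreasing for $\rho>1$. So $|J_1|$ attains its maximum on $[0,\infty)$ only at $\rho_1$. Therefore $J_1(|w|)\sin(\arg w)$ has a unique global maximum point $i\rho_1$, and it is nondegenerate.

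As ${\rm supp}\,b_0$ shrinks to $y_0$, the function $h_0$ converges to $J_1(|w|)\sin(\arg w)$ uniformly on $\C$ and in $C^2_{\rm loc}$. Hence we can fix $b_0$, a disc $D$ around $i\rho_1$ and $\eta\in(0,1)$ such that $h_0''$ is negative definite on $D$ and
$$
\max_Dh_0>\sup_{\C\setminus D}h_0+4\eta .
$$
Next fix $\kappa$ so large that $\Phi_0=\frac12c_*|w|^2+\kappa h_0$ has negative definite Hessian on $D$, and attains its maximum over $D$ at a point $w_1$ with $h_0(w_1)>\max_Dh_0-\eta$. This point is interior.

The integral in (\ref{e:2.9}) is bounded by $C|\dot w|$, which gives a disc $D'$ as in (a). By (\ref{e:2.8}) and (\ref{e:2.9}), as $\varrho\to\varrho_*$ we have $\nabla\Phi\to\nabla\Phi_0$ in $C^1(D')$ and $h\to h_0$ uniformly on $D'$. This gives (b), with $w_*\to w_1$, and (c).
\end{proof}

We now fix $\varrho$ so that Lemma~\ref{lem:2.6} holds and also
\begin{equation}\label{e:2.10}
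|\varepsilon|<d/2,\qquad \sup|\tilde f_t-a|<d/2
\end{equation}
for all $h_*$ and $\delta$. Then we set $h_*=h(w_*)$.

\begin{lemma}\label{lem:2.7}
For small $\delta>0$ the following hold.
\begin{enumerate}
\item[{\rm (a)}] $I_0$ has exactly one critical point $u_*$. It is nondegenerate. Its Morse index is $\mu+3$ if $\varepsilon>0$, and $\mu$ if $\varepsilon<0$.
\item[{\rm (b)}] If $z\perp\varphi$ is a critical point of $I_{\pm\infty}$, then $\mathcal H(z)\ne h_*\pm\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the error terms below are uniform in $r\in[-\infty,\infty]$. Suppose $\partial_wE(r,w,\delta)=0$. By (\ref{e:2.8}) and (\ref{e:2.9}) we have $\nabla\Phi(w)=O(\delta)$ and $\mathcal H(z(r,w,\delta))=h(w)+O(\delta)$. By Lemma~\ref{lem:2.6},
\begin{equation}\label{e:2.11}
\hbox{either }\ h(w)\le h_*-2\eta,\quad\hbox{or }\ w=w_*+O(\delta)\ \hbox{ and }\ h(w)=h_*+O(\delta).
\end{equation}
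Taking $r=\pm\infty$ gives (b).

For finite $r$ and $w\in D'$, the formula (\ref{e:2.7}) and the inequality $|\alpha''|\le\alpha'$ give
$$
\partial_rE=\delta\,\alpha'(r)\bigl[h(w)-h_*-\eta\,\alpha(r)+O(\delta)\bigr].
$$
At a critical point of $E$ the bracket vanishes. This excludes the first alternative in (\ref{e:2.11}), and the second gives $\alpha(r)=O(\delta)$. So all critical points tend to $(0,w_*)$ as $\delta\to0$.

The map $(\delta^{-1}\partial_rE,\partial_wE)$ extends smoothly to $\delta=0$, where it equals
$$
\bigl(\alpha'(r)[h(w)-h_*-\eta\,\alpha(r)],\ \nabla\Phi(w)\bigr).
$$
This vanishes at $(0,w_*)$, and its Jacobian there is block triangular and invertible. By the implicit function theorem $E$ has exactly one critical point for small $\delta>0$. At that point
$$
E_{rr}=-\delta\eta\,\alpha'(0)^2+O(\delta^2),\qquad E_{rw}=O(\delta),\qquad E_{ww}=\Phi''(w_*)+O(\delta).
$$
So the Hessian of $E$ is negative definite, and (a) follows.
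\end{proof}

\subsubsection{Prescribing the slope at zero}

Fix $\delta$ as in Lemma~\ref{lem:2.7}. The function $u_*$ is smooth on $\overline\Omega$. Put
$$
\hat f(x,t)=\tilde f(x,u_*(x)+t)-\tilde f(x,u_*(x)),\qquad V(x)=\hat f_t(x,0).
$$
Then $\hat f$ satisfies (iii) and (iv) of Theorem~\ref{th:1.4}, and $\hat f=at$ for $x\notin{\rm supp}\,b$. Let $a_0=a+d/2$ if $\varepsilon>0$, and $a_0=a-d/2$ if $\varepsilon<0$. Then $a_0$ is not an eigenvalue, and the eigenvalue $a+\varepsilon$ lies strictly between $a$ and $a_0$. This is (i).

\begin{claim}\label{cl:2.8}
For $\beta\in[0,1]$ and $V_\beta=(1-\beta)V+\beta a_0$, the operator $-\Delta-V_\beta$ has trivial kernel in $H$.
\end{claim}

Indeed, by (\ref{e:2.10}) the function $a_0-V$ has constant sign, so the eigenvalues of $-\Delta-V_\beta$ are monotone in $\beta$. By Lemma~\ref{lem:2.7}(a), the operators for $\beta=0$ and $\beta=1$ are invertible and have the same number of negative eigenvalues. The claim follows.

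Choose smooth even functions $\chi_k$ with $0\le\chi_k\le1$, $\chi_k=1$ near $0$, $\chi_k=0$ for $|t|\ge1/k$, and $|t\chi_k'(t)|\le1/k$. Define
$$
f_k=\hat f+p_k,\qquad p_k(x,t)=\chi_k(t)\bigl(a_0t-\hat f(x,t)\bigr).
$$
Then $f_k$ satisfies (ii) and (iii), and $|p_k|\le C/k$.\vspace{2mm}

\noindent{\bf Completion of the proof of Theorem~\ref{th:1.4}.}
We show that $f=f_k$ satisfies (iv) for large $k$. Otherwise, along a subsequence, there are solutions $U_k\ne0$ such that $m_k=\|U_k\|_\infty$ has a limit in $[0,\infty]$. If the limit is positive and finite, a subsequence of $U_k$ converges to a nontrivial solution for $\hat f$, which is impossible.

{\bf Step 1.} {\it The case $m_k\to0$.} Put $\beta_k=\chi_k(m_k)$. For $0<|t|\le m_k$,
$$
|\chi_k(t)-\beta_k|\,|t|\le k^{-1}|t|\log(m_k/|t|)\le m_k/k .
$$
Hence $f_k(x,U_k)=V_{\beta_k}U_k+o(m_k)$ uniformly. A subsequence of $U_k/m_k$ converges to a nonzero element of the kernel of some $-\Delta-V_\beta$. This contradicts Claim~\ref{cl:2.8}.

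{\bf Step 2.} {\it The case $m_k\to\infty$: a lower bound.} The function $u_k=u_*+U_k$ satisfies $I_0'(u_k)=p_k(x,U_k)$. Write $u_k=S_{\tau_k}z_k$ with $z_k\perp\varphi$. The functions $Lz_k$ are uniformly bounded and $L$ is invertible on $\varphi^\perp$. So $\{z_k\}$ is bounded in $W^{2,4}(\Omega)\subset C^{1,1/2}(\overline\Omega)$. Consequently $|\tau_k|\to\infty$ and
\begin{equation}\label{e:2.12}
U_k-\tau_k\varphi\quad\hbox{is bounded in }C^{1,1/2}(\overline\Omega).
\end{equation}
We may assume that $r_k=\delta\tau_k\to\pm\infty$ and $z_k\to z$ in $C^1$. By (\ref{e:2.6}), $z$ is a critical point of $I_{\pm\infty}$.

Let $X_k$ be the derivative of $I_0(S_\tau u_k)$ at $\tau=0$. By (\ref{e:2.6}) and (\ref{e:2.7}),
$$
X_k=\delta\,(\partial_rI_r)(z_k)\big|_{r=r_k}=\varepsilon\delta^2\alpha'(r_k)\bigl[\mathcal H(z)-h_*\mp\eta+o(1)\bigr].
$$
Here we used that $\alpha'(r_k+\delta s)/\alpha'(r_k)\to1$ uniformly for bounded $s$. By Lemma~\ref{lem:2.7}(b) there is $c_1>0$ such that, for large $k$,
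\begin{equation}\label{e:2.13}
|X_k|\ge c_1|\tau_k|^{-3/2}.
\end{equation}

{\bf Step 3.} {\it The case $m_k\to\infty$: an upper bound.} Since $\partial_\theta u_k\in H$, we also have
$$
X_k=\int_\Omega p_k(x,U_k)\,(\varphi+l^{-1}\partial_\theta u_k).
$$
By (\ref{e:2.12}), $|\varphi|\le C/|\tau_k|$ wherever $|U_k|\le1/k$. For large $k$ this set misses ${\rm supp}\,b$. So $p_k(x,U_k)=\bar p_k(U_k)$ on $\Omega$, where $\bar p_k(t)=(a_0-a)\chi_k(t)t$ is odd and independent of $x$. Then $\int_\Omega\bar p_k(U_k)\partial_\theta U_k=0$, and
$$
X_k=\int_\Omega\bar p_k(U_k)\,\zeta,\qquad \zeta=\varphi+l^{-1}\partial_\theta u_* .
$$
The function $\zeta$ is smooth, independent of $k$, and zero on $\partial\Omega$.

Fix $\theta$. Near the three zeros of $\varphi$ we have $|\partial_yU_k|\ge c_2|\tau_k|$ with $c_2>0$. So $\{y\,|\,|U_k|\le1/k\}$ consists of three intervals, each within distance $C/|\tau_k|$ of one of these zeros. On the two intervals at the boundary $|\zeta|\le C/|\tau_k|$, so they contribute $O(\tau_k^{-2})$ to the integral in $y$. On the middle interval we substitute $t=U_k$ and obtain
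$$
\int_{-1/k}^{1/k}\bar p_k(t)\,\frac{(\varrho+y)\,\zeta}{|\partial_yU_k|}\,dt .
$$
By (\ref{e:2.12}) the fraction is $|\tau_k|^{-1}$ times a function of $y$ which is bounded in $C^{0,1/2}$. So its oscillation over the interval is $O(|\tau_k|^{-3/2})$. As $\int\bar p_k=0$ and $\int|\bar p_k|\le Ck^{-2}$, this contribution is $O(k^{-2}|\tau_k|^{-3/2})$.

These bounds are uniform in $\theta$. Hence $X_k=o(|\tau_k|^{-3/2})$, which contradicts (\ref{e:2.13}). The two signs of $\varepsilon$ in Lemma~\ref{lem:2.5} give the two cases of the theorem. \hfill$\Box$

\section{Relations to previous results}\label{sec:3}

\subsection{Relations to the splitting lemmas at infinity}

Let $a_+=a_-=a$. Bartsch and Li \cite{BaLi} assume that $J''(u)$ converges to ${\rm id}-a(-\Delta)^{-1}$ at infinity and that $J$ satisfies a deformation condition. From their splitting lemma they deduce that $C_j(J,\infty)=0$ for $j\notin[\mu^-,\mu^+]$, and this implies (\ref{e:1.2}) and (\ref{e:1.3}). Lu \cite{Lu} proves splitting lemmas at infinity for functionals which need not be $C^2$. In his application $f_t-a$ need not tend to zero, but it must be small in terms of the spectral gap at $a$, and the Palais--Smale condition is still used. He allows measurable dependence on $x$, which we do not consider.

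In Theorem~\ref{th:1.1} the function $f_t$ may sweep over any number of eigenvalues infinitely often, and $C_*(J,\infty)$ need not be defined. Lemma~\ref{lem:2.2} replaces the hypothesis on $J''$, and the penalization (\ref{e:2.4}) replaces the deformation condition. The extra unit of Morse index in Lemma~\ref{lem:2.3} comes from the last term of (\ref{e:2.5}). It gives the extreme inequalities $j=\mu^\pm$, which are the ones needed in Corollary~\ref{cor:1.2} when a single simple eigenvalue is crossed.

\subsection{Relations to other results without the Palais--Smale condition}

Strong resonance was studied in \cite{BaBeFo} and \cite{HiLiWa}, and periodic nonlinearities in \cite{So} and \cite{ChenLi}. The Riemann--Lebesgue arguments of the last two papers are the precursors of Lemma~\ref{lem:2.2}, which needs no periodicity. Using Morse index estimates to keep approximate solutions bounded is a known device; see \cite{LaSo} and \cite{MaPi}. Liu, Su and Wang \cite{LSW} obtain nontrivial solutions without compactness from conditions on $f_t(x,t)$ for large $|t|$. This is the work closest to the case $q=0$ of Corollary~\ref{cor:1.2}. Other sufficient conditions at resonance are given in \cite{Mi} and \cite{PeSc}.

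In finite dimensions it is an old observation that the partner of a critical point can be pushed to infinity along a valley. The difficulty in Theorem~\ref{th:1.4} is to produce such a valley with a local nonlinearity, whose effect on the Hessian averages to zero along the kernel of $L$. Once the screw symmetry is available, Lemma~\ref{lem:2.7} is a perturbation of critical manifolds in the manner of Ambrosetti and Badiale \cite{AmBa}. We know of no earlier example with the properties (i)--(iv).

\section{A simple application}\label{sec:4}

Suppose that $f(x,0)=0$ and $f_t(x,0)=a_0$. Theorem~5.2 of \cite{BaLi}, restated as Theorem~4.1 in \cite{Lu}, gives a nontrivial solution of (\ref{e:1.1}) under three conditions on $q=f-at$:
\begin{enumerate}
\item[$({\rm q_1})$] $|q(x,t)|\le C(1+|t|^r)$ for some $r<1$;
\item[$({\rm q_2})$] $\int_0^tq(x,\tau)d\tau-\frac12tq(x,t)$ or its negative is at least $c(|t|^\alpha-1)$, with $c>0$ and $\alpha>1$;
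\item[$({\rm q_3})$] $q\in C^1(\overline\Omega\times\R)$, and $q_t\to0$ uniformly as $|t|\to\infty$.
\end{enumerate}
If $a_0$ is an eigenvalue, one of the following is assumed as well:
\begin{enumerate}
\item[$({\rm q_4^\pm})$] $\pm\int_0^t(f(x,\tau)-a_0\tau)\,d\tau>0$ for all $x$ and small $|t|>0$.
\end{enumerate}
Define $m=\#\{j\,|\,\lambda_j<a_0\}$ if $a_0$ is not an eigenvalue or $({\rm q_4^-})$ holds, and $m=\#\{j\,|\,\lambda_j\le a_0\}$ if $({\rm q_4^+})$ holds. In each of the cases listed in that theorem, $m\notin[\mu^-,\mu^+]$.

\begin{theorem}\label{th:4.1}
Let $({\rm f_1})$ hold and let $f_t$ be bounded. Suppose that $a_0$ is not an eigenvalue or that one of $({\rm q_4^\pm})$ holds. If $m\notin[\mu^-,\mu^+]$, then (\ref{e:1.1}) has a nontrivial solution.
\end{theorem}

\begin{proof}
Suppose that $0$ is the only solution. The functional $J$ is $C^2$. If $a_0$ is not an eigenvalue, then $M_j=\delta_{jm}$. Under $({\rm q_4^\pm})$, $J$ has a local linking at $0$, and so $C_m(J,0)\ne0$; see \cite[Proposition~2.3 and the proof of Theorem~5.2]{BaLi}. Here $m$ is an end point of the interval $[m(0),m(0)+\nu(0)]$. By the shifting theorem, a nonzero critical group in such a degree has rank one and all the other groups vanish \cite{Ch}, \cite{MaWi}. So again $M_j=\delta_{jm}$. This contradicts Theorem~\ref{th:1.1}, as in the proof of Corollary~\ref{cor:1.2}.
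\end{proof}

The condition $({\rm q_3})$ implies $({\rm f_1})$ with $g=f$, and it implies that $f_t$ is bounded. So $({\rm q_1})$ and $({\rm q_2})$ can be deleted from the theorem of Bartsch and Li. For autonomous $f$ with bounded derivative all three conditions can be deleted. Theorem~\ref{th:1.4} shows that in general $({\rm q_2})$ and $({\rm q_3})$ cannot both be deleted.

For example, let $a$ be any eigenvalue and
$$
f(t)=at+c\int_0^t\cos\sqrt{|\tau|}\,d\tau ,\qquad c\ne0 .
$$
Here $f(t)-at$ is unbounded and changes sign infinitely often, and $f'$ oscillates between $a-|c|$ and $a+|c|$. Neither $({\rm q_2})$ nor $({\rm q_3})$ holds. By Theorem~\ref{th:4.1}, the problem (\ref{e:1.1}) has a nontrivial solution whenever $a+c$ is not an eigenvalue and some eigenvalue lies strictly between $a$ and $a+c$.

\end{document}
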